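\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Optimal reconstruction of rough controls]{Optimal reconstruction of rough controls\\ of any regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every H\"older exponent, we characterize the differential equations whose rough control can be recovered from finitely many solutions, and we find the best order of accuracy. For generic vector fields on $\R^d$ we show that $\lceil m/d\rceil$ solutions are necessary and sufficient, where $m$ is the number of independent components of the control. At each exponent this holds in all but finitely many of the dimensions where recovery is possible, and above the exponent $1/5$ it holds in all dimensions.
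\end{abstract}

\maketitle

\section{Introduction}

A controlled differential equation
\begin{equation}\label{eq:RDE}
dx_t=\sum_{i=1}^\ell V_i(x_t)\,dX^i_t
\end{equation}
in $\R^d$ can serve as an instrument for measuring its control: one releases $c$ particles from known positions at time $s$ and records where they are at time $t$. When $X$ is only $\alpha$-H\"older, Lyons' theory \cite{Lyons} tells us what has to be measured. It is a rough path $\bfX$, made of the iterated integrals of $X$ up to order $N=\lfloor 1/\alpha\rfloor$.

Bailleul and Diehl \cite{BD} posed this inverse problem and treated the case of $\alpha\in(\frac13,\frac12]$ and $\Lip^3$ vector fields. They proved that $\bfX$ can be recovered exactly when the fields $V_i$ and $[V_j,V_k]$, $j<k$, are linearly independent on some finite set of points. Their error is $O(|t-s|^{3\alpha})$, and they observed that $\ell(\ell+1)/2$ points suffice for generic fields.

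We improve the range of exponents, the error and the number of points. Theorem \ref{thm:order} gives the criterion for every $\alpha\in(0,1]$, and determines the best exponent in the error from the linear relations between brackets at the observation points. This exponent is often larger than $(N+1)\alpha$. Theorem \ref{thm:number} concerns generic fields. Let $m_k$ be the dimension of the free nilpotent Lie algebra of step $k\geq N$ on $\ell$ generators. Under conditions on the dimensions which are automatic for $k\leq4$, an error $O(|t-s|^{(k+1)\alpha})$ is attainable if and only if $cd\geq m_k$.

The second result is the harder one. Vector fields on $\R^d$ satisfy universal Lie identities \cite{Bergman}, so their brackets cannot be prescribed freely, and for small $\alpha$ no equation in $\R^d$ allows reconstruction at all. We have to show that, when it is possible, none of the $cd$ observed numbers is redundant.

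The closest later work is that of Gl\"uckstad, Mu\c ca Cirone and Teichmann \cite{GMT}. They recover $k$ levels of the signature of a path of bounded variation, using random fields in dimension $d\geq k-1$ and the solutions started from all points. Morrish, Papamarkou, Papavasiliou and Zhao \cite{MPPZ} construct a rough control compatible with a single trajectory, without requiring uniqueness. It is known from ensemble control \cite{ABS,AS,CLT} that sufficiently long brackets of generic fields, evaluated at $c$ points, span $\R^{cd}$. What we need is the exact rank at a given bracket length. Bre\v sar and Klep \cite{BK} studied a related independence problem for polynomials in matrices.

Section \ref{sec:rough} fixes notation. The results are stated in Section \ref{sec:inverse} and proved in Section \ref{sec:proofs}. Section \ref{sec:examples} computes the optimal order for the mechanical systems of \cite{BD}, and Section \ref{sec:applications} treats observation over a whole time interval. The algebraic lemmas are in the appendix.

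\section{Rough controlled differential equations}\label{sec:rough}

Let $T$ be the free associative algebra on letters $e_1,\dots,e_\ell$. Let $T_{\leq k}$ be the span of the words of length at most $k$, and $\pi_k$ the projection that deletes longer words. Write $\f=\bigoplus_{n\geq1}\f_n\subset T$ for the free Lie algebra, and set
\[
\f_{\leq k}=\f_1\oplus\dots\oplus\f_k,\qquad m_k=\dim\f_{\leq k}.
\]
Thus $m_2=\ell(\ell+1)/2$. Witt's formula $\sum_{n|k}n\dim\f_n=\ell^k$ gives $m_k\geq\ell^k/k$; see \cite{Reutenauer}. Given vector fields $V=(V_1,\dots,V_\ell)$ and $A\in T$, we write $V_A$ for the differential operator obtained by substituting $V_i$ for $e_i$. It is a vector field when $A\in\f$.

Fix $\alpha\in(0,1]$ and $N=\lfloor1/\alpha\rfloor$, so that $N\alpha\leq1<(N+1)\alpha$.

\begin{defn}
A \textbf{weak geometric $\alpha$-H\"older rough path} is a family $\bfX_{ts}=\sum_wX^w_{ts}\,w$ in $\pi_N\exp(\f_{\leq N})$, indexed by $0\leq s\leq t\leq1$, such that $\bfX_{ts}=\pi_N(\bfX_{us}\bfX_{tu})$ for $s\leq u\leq t$, and
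\[
\|\bfX\|:=\sup_{s<t}\ \max_{1\leq|w|\leq N}\frac{|X^w_{ts}|}{|t-s|^{|w|\alpha}}<\infty .
\]
\end{defn}

All rough paths below are of this kind. Lyons' extension theorem defines $X^w_{ts}$ for longer words. For a Lipschitz path these coefficients are the iterated integrals, and their series is called the signature. We use the following standard result \cite[Theorem 10.26 and Corollary 10.15]{FV}.

\begin{theorem}\label{thm:euler}
Let $V$ be $\Lip^\gamma$ in the sense of Stein, with $\gamma>1/\alpha$. Then \eqref{eq:RDE}, driven by $\bfX$, has a unique solution $\varphi_{ts}(x)$ started from $x$ at time $s$. For every integer $k$ with $N\leq k\leq\gamma$ and every polynomial $f$,
\begin{equation}\label{eq:euler}
f\big(\varphi_{ts}(x)\big)=\sum_{|w|\leq k}X^w_{ts}\,V_wf(x)+O\big(|t-s|^{(k+1)\alpha}\big),
\end{equation}
uniformly for bounded $x$ and $\|\bfX\|$.
\end{theorem}

The reference treats coordinate functions $f$. The general case follows by cutting $f$ off outside a large ball and adjoining it to the equation as one more coordinate.

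\section{The inverse problem}\label{sec:inverse}

Fix observation points $z=(x_1,\dots,x_c)\in\R^{cd}$. The data are
\[
z_{ts}=\big(\varphi_{ts}(x_1),\dots,\varphi_{ts}(x_c)\big).
\]
The next definition is that of \cite{BD}, with the points and the order made explicit.

\begin{defn}
A \textbf{reconstruction of order $a$} from $z$ is a function $\mcX:\R^{cd}\to T_{\leq N}$ with the following property. For each $R$ there are $C,\delta>0$ such that
\[
\big|\mcX(z_{ts})-\bfX_{ts}\big|\leq C|t-s|^a\qquad\text{whenever }\|\bfX\|\leq R\text{ and }0\leq t-s\leq\delta.
\]
We say that $V$ has the \textbf{reconstruction property} if there is a reconstruction of some order $a>1$ from some $z$.
\end{defn}

The \textbf{reconstruction matrix} is the linear map
\[
\M:P\longmapsto\big(V_P(x_1),\dots,V_P(x_c)\big)\in\R^{cd}
\]
on Lie polynomials. For $k\geq N$ consider the condition
\begin{equation}\tag{$R_k$}
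P\in\f_{\leq k}\ \text{ and }\ \M P=0\quad\Longrightarrow\quad\pi_NP=0.
\end{equation}
It allows linear relations between brackets of length at most $k$, provided they involve no bracket of length at most $N$. Equivalently,
\begin{equation}\label{eq:rank}
\rank\M|_{\f_{\leq k}}=m_N+\rank\M|_{\f_{N+1}\oplus\dots\oplus\f_k}.
\end{equation}

\begin{theorem}[Order of reconstruction]\label{thm:order}
Let $\alpha\in(0,1]$, let $V$ be $\Lip^\gamma$ with $\gamma>1/\alpha$, and let $N\leq k\leq\gamma$.
\begin{enumerate}
\item If $(R_k)$ holds, there is a reconstruction of order $(k+1)\alpha$ from $z$, given by a polynomial of degree at most $k$.
\item If $(R_k)$ fails, there is no locally Lipschitz reconstruction from $z$ of order greater than $k\alpha$. There is none at all if $k=N$, or if $V$ is analytic near the $x_j$, or if $V$ is smooth near the $x_j$ and $\M(\f)=\R^{cd}$.
\end{enumerate}
In particular, $V$ has the reconstruction property if and only if $\M$ has rank $m_N$ on $\f_{\leq N}$ for some $z$.
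\end{theorem}

The case $k=N=2$, $\gamma=3$ contains the reconstruction theorem of \cite{BD}. For analytic fields satisfying $(R_N)$, the best order is exactly $\kappa\alpha$, where $\kappa$ is the first $k$ for which $(R_k)$ fails. If there is no such $k$, every order is attained.

\medskip

We turn to the number of points, and assume $\ell\geq2$. A nonzero $P\in\f$ is an \emph{identity in dimension $d$} if $V_P=0$ for all smooth $V$ on $\R^d$. Let
\[
d_0(\ell,k)=\min\big\{d\geq1:\ \f_{\leq k}\text{ contains no identity in dimension }d\big\}.
\]
A property holds for \emph{generic} $V\in C_b^\infty$ if it holds whenever a certain nonzero polynomial in finitely many Taylor coefficients of $V$ at the $x_j$ does not vanish. Such $V$ form an open dense set.

\begin{theorem}[Number of observation points]\label{thm:number}
Let $\alpha\in(0,1]$ and $\ell\geq2$.
\begin{enumerate}
\item If $d<d_0(\ell,N)$, no $V$ has the reconstruction property. Otherwise a generic $V$ has it.
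\item Let $k\geq N$, and assume one of the following:
\begin{itemize}
\item[(a)] $k\leq4$, or more generally $d_0(\ell,k)=1$;
\item[(b)] $d\geq2k-4$;
\item[(c)] $d\geq30\,d_0(\ell,k)$;
\item[(d)] $d\geq d_0(\ell,k)$ and $\ell>kd^2$.
\end{itemize}
Fix distinct points $x_1,\dots,x_c$. For generic $V$, there is a reconstruction of order $(k+1)\alpha$ from these points if $cd\geq m_k$, and none of order greater than $k\alpha$ if $cd<m_k$.
\end{enumerate}
\end{theorem}

Taking $k=N$, a generic equation needs exactly $\lceil m_N/d\rceil$ points. By Theorem \ref{thm:order}, no equation can do with fewer. This holds for all $\ell\geq2$ and all $d$ when $\alpha>1/5$. In the setting of \cite{BD} it replaces $\ell(\ell+1)/2$ by $\lceil\ell(\ell+1)/2d\rceil$, and it shows that $\lceil m_3/d\rceil$ and $\lceil m_4/d\rceil$ points raise the order from $3\alpha$ to $4\alpha$ and $5\alpha$.

The obstruction in part (1) does occur. With $n=(d+1)^2$, the polynomial
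\[
\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\ad y_{\sigma(1)}\cdots\ad y_{\sigma(n)}\,y_0
\]
vanishes on vector fields on $\R^d$; see \cite{Bergman} and the account in \cite{DPWZ}. The elements $y_j=(\ad e_1)^je_2$ freely generate a subalgebra of $\f$, so this gives an identity in two letters. Hence, for any given $d$ and $\ell\geq2$, reconstruction is impossible once $\alpha$ is small enough.

\begin{remark}
We expect part (2) to hold for every $d\geq d_0(\ell,k)$, but we have not proved this. The cases left open satisfy $k\geq5$, $d_0\leq d<\min(2k-4,30d_0)$ and $\ell\leq kd^2$. For each $k$ they form a finite set of pairs $(\ell,d)$.
\end{remark}

\section{Proofs of the reconstruction theorems}\label{sec:proofs}

\subsection{The order of reconstruction}\label{sec:order}

As in \cite{BD}, we regard $z_{ts}$ as a single solution of the equation in $\R^{cd}$ with vector fields $\bfV_i(y_1,\dots,y_c)=(V_i(y_1),\dots,V_i(y_c))$. Then $\M P=\bfV_P(z)$.

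\begin{proof}[Proof of Theorem \ref{thm:order}]
\textbf{Sufficiency.} For $|w|\leq k$, the number $\bfV_wf(z)$ does not change if we replace $\bfV$ by its Taylor polynomial of degree $k-1$ at $z$. So Lemma \ref{lem:coordinates} applies. It gives a polynomial map $\mcX$ of degree at most $k$ such that
\begin{equation}\label{eq:linear}
\bfV_w\mcX(z)=\pi_Nw\qquad(|w|\leq k).
\end{equation}
By \eqref{eq:euler}, $\mcX(z_{ts})=\bfX_{ts}+O(|t-s|^{(k+1)\alpha})$.

\smallskip
\textbf{Necessity.} Take $P\in\f_{\leq k}$ with $\bfV_P(z)=0$ and $\pi_NP\neq0$. For small $\delta$ put $\eps=\delta^\alpha$. We construct rough paths, trivial after time $\delta$ and with norm bounded independently of $\delta$, such that
\begin{equation}\label{eq:hidden}
\bfX_{\delta0}=1+\eps^k\pi_NP+O(\eps^{k+1}),\qquad z_{\delta0}=z+O(\eps^{k+1}).
\end{equation}
In the three special cases of the statement we shall even have $z_{\delta0}=z$. This suffices. Indeed, the trivial rough path forces $\mcX(z)=1$, so the error of $\mcX$ on $\bfX_{\delta0}$ is at least a constant times $\eps^k=\delta^{k\alpha}$.

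\emph{The case $k=N$.} On $[0,\delta]$ set
\[
\bfX_{ts}=\pi_N\exp\big(\theta(t-s)P\big),\qquad\theta=\eps^N/\delta.
\]
Since $N\alpha\leq1$, we have $\theta(t-s)\leq(t-s)^{N\alpha}$, so the norm is bounded. By \eqref{eq:euler}, the solution satisfies the ordinary equation $\dot y=\theta\bfV_P(y)$. The field $\bfV_P$ is Lipschitz and vanishes at $z$, so the solution stays at $z$.

\emph{The case $k>N$.} Fix $K\geq k$. The degree $n$ component of $\eps^kP$ is $O(\eps^n)$ for every $n$. Hence $\pi_K\exp(\eps^kP)$ is the dilation by $\eps$ of a bounded element of the free nilpotent group of step $K$. It is therefore the truncated signature of a Lipschitz path of length $O(\eps)$; see \cite[Section 7.5]{FV}. Run this path at constant speed on $[0,\delta]$. Its length on $[s,t]$ is $O(\delta^{\alpha-1}(t-s))=O(|t-s|^\alpha)$, so its norm is bounded. We have
\[
\pi_K\exp(\eps^kP)=\sum_{0\leq n\leq K/k}\frac{\eps^{nk}}{n!}P^n+O(\eps^{K+1}),
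\]
and $\bfV_{P^n}f(z)=0$ for $n\geq1$. If $V$ is $\Lip^K$ near the points, \eqref{eq:euler} gives $z_{\delta0}=z+O(\eps^{K+1})$. The choice $K=k$ proves \eqref{eq:hidden}.

\emph{Closing the loop.} In the two remaining special cases there is a local submanifold $S$ through $z$, tangent to all the $\bfV_i$, with $T_zS=\M(\f)$. For analytic fields this is Nagano's theorem \cite{Nagano}; in the other case $S$ is a neighbourhood of $z$. Choose $r$ with $\M(\f_{\leq r})=T_zS$. By the quantitative Chow--Rashevskii theorem \cite{Bellaiche}, any $y\in S$ near $z$ can be steered to $z$ by a control of length $O(|y-z|^{1/r})$. Take $K=r(k+1)$ above. The endpoint lies in $S$, so appending a control of length $O(\eps^{k+1})$ brings it exactly back to $z$. The concatenation, run at constant speed on $[0,\delta]$, still satisfies \eqref{eq:hidden}.
\end{proof}

\subsection{The number of observation points}

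A \emph{system} will mean an $\ell$-tuple of polynomial vector fields. Taylor coefficients at distinct points can be prescribed independently, so Theorem \ref{thm:number} is a statement about $c$ unrelated systems evaluated at the origin. Write $m=m_k$ and $d_0=d_0(\ell,k)$.

\begin{prop}[Maximal rank]\label{prop:rank}
Assume one of {\rm(a)--(d)}. Let $L\subset\f_{\leq k}$ be a subspace, and let $c\geq m/d-1$. For generic systems $V^1,\dots,V^c$ in dimension $d$, the map
\begin{equation}\label{eq:ev}
L\ni P\longmapsto\big(V^1_P(0),\dots,V^c_P(0)\big)
\end{equation}
has rank $\min(cd,\dim L)$. In cases {\rm(a)} and {\rm(b)} this holds for every $c$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:number}]
If $d<d_0(\ell,N)$, an identity lies in the kernel of every reconstruction matrix, so $(R_N)$ always fails. Otherwise each new point can be used to shrink a nonzero kernel, so $(R_N)$ holds generically with $m_N$ points. This proves (1).

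For (2), if $cd\geq m$ then $\M$ is generically injective on $\f_{\leq k}$, and $(R_k)$ holds. If $cd<m$, add points until there are $c'=\lceil m/d\rceil-1$ of them. Apply the proposition to $L=\f_{N+1}\oplus\dots\oplus\f_k$. The right side of \eqref{eq:rank} is then generically $\min(c'd+m_N,m)>c'd$. So $(R_k)$ fails generically for the $c'$ points, and hence for the original $c$ points.

To apply Theorem \ref{thm:order}, it remains to recall that generically $\M(\f)=\R^{cd}$; compare \cite{ABS,AS}. One example is enough. Near $x_j$ take $V_1=\partial_1$ and $V_2=\sum_a\exp\big(\mu_{ja}(x^1-x_j^1)\big)\partial_a$, with all $\mu_{ja}$ distinct. The vectors $\M((\ad e_1)^ne_2)$, $0\leq n<cd$, form a Vandermonde matrix.
\end{proof}

The rest of this subsection proves Proposition \ref{prop:rank}. The map \eqref{eq:ev} depends polynomially on the Taylor coefficients of order less than $k$. We call $J$ the space of these coefficients for one system. All these polynomials have real coefficients, so we may work over $\C$ without changing $d_0$ or the generic rank.

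Write $P\in\f$ as $P=\sum_iP_ie_i$, with $P_i\in T$. Let $Y$ be a second system, $g=(g_i)$ a tuple of polynomials, and $v$ an extra coordinate. Then
\begin{equation}\label{eq:fox}
\frac{d}{d\eps}\Big|_{\eps=0}(V+\eps Y)_P=\sum_i(\ad V)_{P_i}Y_i,\qquad
(V+g\,\partial_v)_P=V_P+\Big(\sum_iV_{P_i}g_i\Big)\partial_v .
\end{equation}
Both formulas hold for letters, and they pass to brackets because $[P,Q]_i=PQ_i-QP_i$. Set
\[
\Lambda^P_V(Y)=\sum_i\big((\ad V)_{P_i}Y_i\big)(0)\in\C^d,\qquad
\Gamma^P_V(g)=\sum_i\big(V_{P_i}g_i\big)(0)\in\C .
\]
We call $P$ \emph{critical} at $V$ if $\Lambda^P_V$ is not onto.

The next lemma adapts the argument of Terracini's lemma on secant varieties \cite{Terracini}. It turns a generic loss of rank into a constraint on all systems, which we can then test on special ones.

\begin{lemma}\label{lem:terracini}
Suppose that the generic rank $r$ of \eqref{eq:ev} is less than $cd$. Then for any systems $V^1,\dots,V^c$ there is a subspace $U\subset L$ of dimension $\dim L-r$ whose elements are critical at every $V^j$.
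\end{lemma}

\begin{proof}
Let $r'$ be the generic rank for $c-1$ systems. On a dense open subset of $J^c$ the rank is $r$, and it becomes $r'$ when any one system is omitted. Fix a point of this set. Some nonzero covector $\lambda=(\lambda_1,\dots,\lambda_c)$ annihilates the image of \eqref{eq:ev}. Such a covector with $\lambda_j\neq0$ exists exactly when omitting $V^j$ lowers the rank by less than $d$, that is, when $r<r'+d$. This condition does not depend on $j$, so it holds for every $j$.

Let $U$ be the kernel of \eqref{eq:ev}. Fix $j$ and a covector as above with $\lambda_j\neq0$. Replace $V^j$ by $V^j+\eps Y$. The rank is locally constant, so every $P\in U$ extends to a smooth family $P_\eps$ in the perturbed kernel. Differentiate at $\eps=0$ and apply $\lambda$. The term containing $\dot P_0$ disappears, and we get $\lambda_j\Lambda^P_{V^j}(Y)=0$.

Thus $\lambda_j\Lambda^P_{V^j}=0$ for all $P\in U$ and all $j$. Projective spaces and Grassmannians are compact, so the existence of such $U$ and nonzero $\lambda_1,\dots,\lambda_c$ extends to every point of $J^c$.
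\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Let $r$ be the generic rank.

\smallskip
\textbf{Case (a).} By Lemma \ref{lem:line}, $d_0=1$ when $k\leq4$. If $d_0=1$, the forms $P\mapsto W_P(0)$, with $W$ a system on the line, span $L^*$. Choose $cd$ of them of rank $\min(cd,\dim L)$. Take each $V^j$ to be a product of $d$ of the corresponding systems.

In the other cases we suppose $r<\min(cd,\dim L)$ and contradict Lemma \ref{lem:terracini}.

\smallskip
\textbf{Case (b).} Call a system \emph{triangular} if the coefficient of each $\partial_a$ depends only on $x^1,\dots,x^{a-1}$. We claim that $\Gamma^P_V=0$ whenever $P$ is critical at a triangular $V$. Let $\lambda\Lambda^P_V=0$ with $\lambda\neq0$, and let $a$ be the largest index with $\lambda(\partial_a)\neq0$. The fields directed along $\partial_{a+1},\dots,\partial_d$ form a space stable under each $\ad V_i$. Modulo this space, $[V_i,g\partial_a]=(V_ig)\partial_a$. Hence
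\[
0=\lambda\Lambda^P_V(g\,\partial_a)=\lambda(\partial_a)\,\Gamma^P_V(g),
\]
which proves the claim.

By Lemma \ref{lem:triangular}, on any subspace of $\f_{\leq k}$ of dimension at most $d$, the map $P\mapsto\Gamma^P_V$ is injective for some triangular $V$. So we can choose triangular systems $V^1,\dots,V^c$ one after another, in such a way that the common kernel in $L$ of the maps $P\mapsto\Gamma^P_{V^j}$ has dimension at most $\max(\dim L-cd,0)$. This kernel contains the space $U$ of Lemma \ref{lem:terracini}, whose dimension is larger.

\smallskip
\textbf{Case (c).} By (a) and (b) we may assume $60\leq30d_0\leq d\leq2k-5$, so that $k\geq33$.

\emph{Step 1.} For a system $W$ in dimension $d_0$, let $F_P(W)$ be the first component of $W_P(0)$. It is a polynomial of degree at most $k$ in the coefficients of $W$, without constant term. It is nonzero for $P\neq0$, by the definition of $d_0$ and the symmetry between coordinates. We claim that there are at most $7m/k$ systems $W$ such that no nonzero $P\in\f_{\leq k}$ has $dF_P(W)=0$ for all of them.

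Put $\sigma=\lfloor k/6\rfloor$. Since $k\geq33$,
\[
B:=\binom{k+\sigma}{\sigma}\leq7^\sigma(7/6)^k\leq1.614^k\leq\frac{2^k}{k^2}\leq\frac mk .
\]
Choose the systems one at a time. While the common kernel of the maps $P\mapsto dF_P(W)$ has dimension greater than $B$, Lemma \ref{lem:jacobian} provides a system that lowers this dimension by at least $\sigma+1>k/6$. This happens at most $6m/k$ times. At most $B$ further systems make the kernel trivial, which proves the claim.

Since $m\geq k^2$, we have $c\geq m/(2k-5)-1\geq m/(2k)$, so $14c\geq7m/k$. The property in the claim is Zariski open. We can therefore fix systems $W^{jb}$, for $1\leq j\leq c$ and $1\leq b\leq15$, such that \emph{any} $14c$ of them have this property.

\emph{Step 2.} Let $\widetilde W$ be the cotangent lift of $W$. It is the system on $\C^{2d_0}$, with coordinates $(x,p)$, given by
\[
\widetilde W_i=W_i\cdot\partial_x-(DW_i^{\top}p)\cdot\partial_p.
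\]
It satisfies $\widetilde W_i(p\cdot Y)=p\cdot[W_i,Y]$ for every vector field $Y$. Place the origin at $x=0$, $p=(1,0,\dots,0)$. With $g_i=p\cdot Y_i$ we get $\Gamma^P_{\widetilde W}(g)=dF_P(W)(Y)$. So
\begin{equation}\label{eq:lift}
\Gamma^P_{\widetilde W}=0\quad\Longrightarrow\quad dF_P(W)=0 .
\end{equation}

\emph{Step 3.} Split $\C^d=\C^{d-30d_0}\times(\C^{2d_0})^{15}$ into blocks numbered $0,\dots,15$. For $s=(s_{jb})\in\C^{15c}$ consider the product systems
\[
V^j(s)=0\oplus s_{j1}\widetilde W^{j1}\oplus\dots\oplus s_{j,15}\widetilde W^{j,15}.
\]
Bracketing with $V^j(s)$ preserves the space of fields directed along any one block. So if a covector annihilates the image of $\Lambda^P_{V^j(s)}$, each of its block components does too.

For a map $\beta:\{1,\dots,c\}\to\{0,\dots,15\}$, let $Z_\beta$ be the set of $s$ with the following property: there are $P\neq0$ and nonzero covectors $\lambda_j$, supported in block $\beta(j)$, such that $\lambda_j\Lambda^P_{V^j(s)}=0$ for all $j$. This set is Zariski closed, because $P$ and the $\lambda_j$ range over projective spaces. By Lemma \ref{lem:terracini}, the finitely many $Z_\beta$ cover $\C^{15c}$. Hence one of them is the whole space.

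For this $\beta$, take $s_{jb}=0$ if $b=\beta(j)$, and $s_{jb}=1$ otherwise. Let $P$ and $\lambda_j$ be as above. Choose a constant field $u$ in block $\beta(j)$ with $\lambda_j(u)=1$. It commutes with $V^j(s)$, so
\[
0=\lambda_j\Lambda^P_{V^j(s)}(g\,u)=\Gamma^P_{V^j(s)}(g)\qquad\text{for all }g.
\]
Let $g$ depend on one block only, and use \eqref{eq:lift}. We get $dF_P(W^{jb})=0$ whenever $b\neq\beta(j)$. There are at least $14c$ such pairs $(j,b)$, so $P=0$ by Step 1. This is a contradiction.

\smallskip
\textbf{Case (d).} The space $(T_{\leq k-1})^d$ has dimension
\[
q=d\,\frac{\ell^k-1}{\ell-1}<\frac{\ell^k}{kd}\leq\frac md,
\]
so $q\leq c$. Say that $A=(A_1,\dots,A_d)$ in this space is \emph{good at $V$} if the vectors $((\ad V)_{A_a}Y)(0)$ span $\C^d$, as $a$ and the vector field $Y$ vary. Let $G\subset\mathbb P^{q-1}$ be the open set of classes that are good at some $V$. For each of them, the $V$ at which it is not good form a proper closed subset of $J$. Hence
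\[
\big\{([A],V^1,\dots,V^c)\in G\times J^c:\ A\text{ is good at no }V^j\big\}
\]
has dimension at most $q-1+c(\dim J-1)<\dim J^c$. We can thus fix $V^1,\dots,V^c$ such that every element of $G$ is good at one of them.

Now let $P\neq0$. Since $d\geq d_0$, there is a system $V$ with $V_P(0)\neq0$. Take $Y_i=[E,V_i]$, where $E$ is a linear vector field. Then $\Lambda^P_V(Y)=[E,V_P](0)=-(DE)\,V_P(0)$, so $\Lambda^P_V$ is onto. It follows that some tuple $(P_{i_1},\dots,P_{i_d})$ is good at $V$, and hence at some $V^j$. So $P$ is not critical at that $V^j$. This contradicts Lemma \ref{lem:terracini}.
\end{proof}

\begin{remark}
Case (c) goes well beyond case (b), because $d_0(\ell,k)=o(k)$ for fixed $\ell$. Indeed, by the Shirshov--Witt theorem \cite{Reutenauer}, $H=\bigoplus_{n>r}\f_n$ is free on homogeneous generators of degree greater than $r$. A nonzero $P\in H\cap\f_{\leq k}$ has degree at most $k/r$ in them. By case (b), it lies outside some subalgebra of $H$ of codimension at most $2k/r$, namely that of the elements vanishing at the origin in a suitable representation. Conversely, every subalgebra of $\f$ of codimension $d$ arises in this way from formal vector fields in $d$ variables \cite{GS}. Hence $d_0(\ell,k)\leq m_r+2k/r$ for every $r\geq1$.
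\end{remark}

\subsection{The reconstruction algorithm}

Under $(R_k)$, the proof in Section \ref{sec:order} gives the following procedure.
\begin{enumerate}
\item Solve the linear system \eqref{eq:linear} for the coefficients of $\mcX$. This is done once, before any observation.
\item For each observation $z_{ts}$, return $\mcX(z_{ts})$.
\end{enumerate}
A polynomial evaluation thus replaces the minimization used in \cite{BD}.

\section{Examples}\label{sec:examples}

The three mechanical systems of \cite{BD} are analytic, so Theorem \ref{thm:order} gives their exact order. We cut off the fields away from the observation points.

\subsection{Rolling ball and unicycle}

For the ball, $V_1(\Phi)=(E_{13}-E_{31})\Phi$ and $V_2(\Phi)=(E_{12}-E_{21})\Phi$, where $\Phi$ is an orthogonal $3\times3$ matrix and the $E_{ij}$ are matrix units. For the unicycle, $V_1=\cos(x^3)\partial_1+\sin(x^3)\partial_2$ and $V_2=\partial_3$. In both cases $V_1$, $V_2$ and $[V_1,V_2]$ are independent at every point, and
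\[
V_1+[V_2,[V_2,V_1]]=0.
\]
For $\alpha>1/3$ the best order is therefore $3\alpha$, however many points are observed. For $\alpha\leq1/3$ the reconstruction property fails.

\subsection{Continuously variable transmission}

Here $V_1=q^{-1}\partial_{\theta_1}+(1-q)^{-1}\partial_{\theta_2}+\partial_b$ and $V_2=\partial_q$, with $0<q<1$. Brackets containing $V_1$ twice vanish, so the reconstruction property fails for $\alpha\leq1/3$. For $n\geq1$,
\[
(\ad V_2)^nV_1=n!\,\big(-u^{n+1}\partial_{\theta_1}+v^{n+1}\partial_{\theta_2}\big),\qquad u=-\frac1q,\quad v=\frac1{1-q}.
\]
Take $c$ points with distinct values of $q$. The $2c$ values of $u$ and $v$ are distinct and nonzero. So any $2c$ consecutive brackets in this list give a basis of the $\theta$-directions. For $\alpha\in(\frac13,\frac12]$ it follows that $(R_k)$ holds exactly when $k\leq2c+1$, and the best order is $(2c+2)\alpha$. One point already gives $4\alpha$.

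\section{Applications}\label{sec:applications}

We keep the regularity assumptions of Theorem \ref{thm:order}.

\subsection{Recovery on a fixed time interval}

Suppose that the experiment is repeated on each of the intervals $[t_{i-1},t_i]$, where $t_i=i/n$. No joint treatment of the data improves on the rate obtained by multiplying the local estimates.

\begin{cor}\label{cor:global}
If $(R_k)$ holds, then
\[
\pi_N\big(\mcX(z_{t_1t_0})\cdots\mcX(z_{t_nt_{n-1}})\big)=\bfX_{10}+O\big(n^{1-(k+1)\alpha}\big),
\]
uniformly for bounded $\|\bfX\|$. Suppose instead that $(R_k)$ fails with $k>N$, and that $V$ is analytic near the $x_j$, or smooth there with $\M(\f)=\R^{cd}$. Then there are two rough paths, with norms bounded independently of $n$, which give the same $n$ observations and whose values $\bfX_{10}$ differ by at least a constant times $n^{1-k\alpha}$ for large $n$.
\end{cor}

\begin{proof}
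Write each factor as $\bfX_{t_it_{i-1}}$ plus an error, and expand. Consecutive exact factors multiply to a bounded increment of $\bfX$. The terms with $j\geq1$ errors therefore contribute at most $(Cn^{1-(k+1)\alpha})^j$ in total. This gives the first claim.

For the second, put $\eps=n^{-\alpha}$ and repeat on every interval the loop of Section \ref{sec:order}. All observations equal $z$, as they do for the trivial rough path. The increment over $j$ whole intervals is $1+O(j\eps^k)=1+O(j/n)$, since $k\alpha>1$. Together with the bound inside each interval, this bounds the norm. Finally, \eqref{eq:hidden} gives $\bfX_{10}=1+n\eps^k\pi_NP+o(n\eps^k)$.
\end{proof}

\subsection{Observation without restarting}

It may be impossible to return the particles to their initial positions. The data are then only the trajectory $(z_{t0})_{0\leq t\leq1}$. Let $\mathcal O\subset\R^{cd}$ be the set of points visited by these trajectories as $\bfX$ varies.

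\begin{cor}
The map $\bfX\mapsto(z_{t0})_{0\leq t\leq1}$ is injective if and only if $(R_N)$ holds at every point of $\mathcal O$.
\end{cor}

\begin{proof}
Suppose that $\bfV_P(y)=0$ for some $y\in\mathcal O$ and some nonzero $P\in\f_{\leq N}$. Steer the system to $y$ by time $1/2$. Continuing with the trivial rough path or with $\pi_N\exp((t-s)P)$ gives the same trajectory.

Conversely, if $(R_N)$ holds at $y$, Lemma \ref{lem:coordinates} shows that $f\mapsto(\bfV_wf(y))_{|w|\leq N}$ is onto from the polynomials of degree at most $N$. This map is continuous in $y$. So the reconstructions from the points of a given trajectory can be chosen with bounded coefficients. By \eqref{eq:euler}, two rough paths with that trajectory have increments that differ by $O(|t-s|^{(N+1)\alpha})$. The product expansion in the previous proof then shows that they are equal.
\end{proof}

\section{Appendix}

The first lemma is a variant of the construction of privileged coordinates in sub-Riemannian geometry \cite{Bellaiche}.

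\begin{lemma}\label{lem:coordinates}
Let $W_1,\dots,W_\ell$ be smooth vector fields near a point $z$, and let $k\geq N$. Suppose that $\pi_N$ vanishes on $H=\{P\in\f_{\leq k}:W_P(z)=0\}$. Then there is a $T_{\leq N}$-valued polynomial $\mcX$ of degree at most $k$ such that $W_A\mcX(z)=\pi_NA$ for all $A\in T_{\leq k}$.
\end{lemma}

\begin{proof}
For $n=1,\dots,k$, choose elements $h$ that extend a basis of $H\cap\f_{\leq n-1}$ to one of $H\cap\f_{\leq n}$. Then choose a basis, with elements denoted by $b$, of a complement of $\f_{\leq n-1}+(H\cap\f_{\leq n})$ in $\f_{\leq n}$. Give the new elements weight $n$. Their components of degree $n$ form a basis of $\f_n$.

Order all these elements with the $h$ before the $b$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered products $A$ of total weight at most $k$ form a basis of $T_{\leq k}$. If $A$ begins with some $h$, then $\pi_NA=0$ and $W_Af(z)=0$ for every $f$. Otherwise $A$ is a product of at most $k$ elements $b$. The principal symbol of $W_A$ at $z$ is then the corresponding monomial in the vectors $W_b(z)$, and these vectors are linearly independent. So, for these $A$, the forms $f\mapsto W_Af(z)$ are independent on polynomials of degree at most $k$, and we can prescribe their values.
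\end{proof}

The next lemma uses a form of Lazard elimination \cite{Reutenauer}, in which a new coordinate lowers the degree of a Lie polynomial. The point is that one coordinate does this for two independent polynomials of each degree at once.

\begin{lemma}\label{lem:triangular}
Let $U\subset\f_{\leq k}$ be a complex subspace of dimension $q\leq2(d-k+2)$. Then there is a triangular system $V$ on $\C^d$ such that $P\mapsto\Gamma^P_V$ is injective on $U$. This applies in particular when $q\leq d$ and $d\geq2k-4$.
\end{lemma}

\begin{proof}
\emph{Step 1: elimination.} We allow any finite alphabet $(e_i)$. Let $\f'$ be the free Lie algebra on letters $e_{i,n}$, $0\leq n\leq k$. Give it the derivation $\partial e_{i,n}=e_{i,n+1}$, where $e_{i,k+1}=0$. For scalars $\phi=(\phi_i)$, the rule $e_i\mapsto\phi_i\partial+e_{i,0}$ defines a homomorphism $\f\to\C\partial\ltimes\f'$. Let $P^\phi$ be the $\f'$-component of the image of $P$.

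If $P\in\f_n$, the part of $P^\phi$ of degree $j$ in $\phi$ has degree $n-j$ in the new letters. For $j=0$ it is $P$ written in the letters $e_{i,0}$. Denote the part with $j=1$ by $\delta_\phi P$. Each of its words contains exactly one letter $e_{i,1}$.

\emph{Step 2: if $n\geq2$ and $P,Q\in\f_n$ are independent, then $\delta_\phi P$ and $\delta_\phi Q$ are independent for some $\phi$.} Introduce a letter $y$, and substitute $e_i$ for $e_{i,0}$ and $[y,e_i]$ for $e_{i,1}$. This turns $\delta_\phi P$ into the part $A(\phi)$ of $P(e_i+\phi_iy)$ that is linear in $y$. Sorting its words by the position of $y$, we see that $A(\phi)$ records the contraction of the tensor $P$ with $\phi$ in each of its $n$ slots. So the linear map $A$ determines $P$. It has rank at least two, since otherwise $P$ would be a multiple of the $n$-th power of a vector, which is not a Lie polynomial. In particular $\delta_\phi P\neq0$ for some $\phi$, for any nonzero $P\in\f_n$.

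Let $B$ be the map associated with $Q$, and suppose that $A(\phi)$ and $B(\phi)$ are dependent for all $\phi$. Their coordinates are linear forms satisfying $A_aB_b=A_bB_a$. Two of the $A_a$ are independent, so unique factorization gives $B=\mu A$ for a constant $\mu$. Then $Q=\mu P$, a contradiction.

\emph{Step 3: counting.} Put $\nu_n(U)=\dim\pi_nU$ and $U^\phi=\{P^\phi:P\in U\}$. The map $P\mapsto P^\phi$ preserves the top degree part, so $\nu_k(U^\phi)=\dim U^\phi=q$. We claim that, for generic $\phi$,
\begin{equation}\label{eq:queue}
\nu_n(U^\phi)\geq\min\big(\nu_{n+1}(U),\ \nu_n(U)+2\big)\qquad(1\leq n<k).
\end{equation}
It suffices to find one $\phi$ for each $n$. Choose $\nu_n(U)$ elements $P\in U$ with independent projections $\pi_nP$. Choose also $\min(2,\nu_{n+1}(U)-\nu_n(U))$ elements $Q\in U$ with $\pi_nQ=0$ and independent components $Q'$ of degree $n+1$. By Step 2, fix $\phi$ such that the $\delta_\phi Q'$ are independent. As $\eps\to0$, we have $\eps^{-1}\pi_nQ^{\eps\phi}\to\delta_\phi Q'$, while $\pi_nP^{\eps\phi}$ tends to $\pi_nP$ written in the letters $e_{i,0}$. All these limits together are independent. So \eqref{eq:queue} holds at $\eps\phi$ for small $\eps\neq0$.

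Now iterate the elimination. By induction on $j$, after $j$ steps we have
\[
\nu_n\geq\min\big(q,\ 2(j+n-k+1)\big)\qquad(1\leq n\leq k).
\]
After $d$ steps, $\nu_1=q$. Thus the linear part of $P^{\phi^1\cdots\phi^d}$ determines $P\in U$.

\emph{Step 4: realization.} We show by induction on $d$ that there is a triangular $V$ on $\C^d$ for which each coefficient of this linear part has the form $P\mapsto\Gamma^P_V(g)$. For $d=0$, take $V=0$ and constants $g_i$. For the inductive step, let $V'$ and $g'$ be given on $\C^{d-1}$ for the alphabet $(e_{i,n})$ and the eliminations $\phi^2,\dots,\phi^d$. With a new first coordinate $y$, set
\[
V_i=\phi^1_i\,\partial_y+\sum_{n=0}^k\frac{y^n}{n!}V'_{i,n},\qquad g_i=\sum_{n=0}^k\frac{y^n}{n!}g'_{i,n}.
\]
This system is triangular, and bracketing with $\partial_y$ realizes the derivation $\partial$. Hence, on $\{y=0\}$, the field $(V+g\partial_v)_P$ equals $(V'+g'\partial_v)_{P^{\phi^1}}$ up to a multiple of $\partial_y$. By \eqref{eq:fox}, $\Gamma^P_V(g)=\Gamma^{P^{\phi^1}}_{V'}(g')$, as required.
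\end{proof}

\begin{lemma}\label{lem:jacobian}
Let $U$ be a space of polynomials of degree at most $k$ on $\C^n$. If $F\mapsto dF(x)$ has rank at most $\sigma$ on $U$ for every $x$, then $\dim U\leq\binom{k+\sigma}{\sigma}$.
\end{lemma}

\begin{proof}
Let $s\leq\sigma$ be the maximal rank. The Zariski closure of the image of the evaluation map $\C^n\to U^*$ is irreducible of dimension $s$. Choose an affine $s$-plane on which this map has rank $s$ at some point. The image of the plane is dense in that closure. So an element of $U$ that vanishes on the plane is zero, and $U$ embeds in the polynomials of degree at most $k$ in $s$ variables.
\end{proof}

The last fact is classical; see \cite{DPWZ} for the full description of the identities on the line. We include a short proof.

\begin{lemma}\label{lem:line}
There is no identity of degree at most four in dimension one.
\end{lemma}

\begin{proof}
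By polarizing and bracketing with new letters, we reduce to a multilinear identity
\[
\sum c_{ijl}\,[y_l,[y_j,[y_i,y_4]]],
\]
summed over the permutations $(i,j,l)$ of $(1,2,3)$. Substituting $y_i=e^{t_ix}\partial_x$ for $i\leq3$ and $y_4=e^x\partial_x$ gives
\[
\sum c_{ijl}\,(1-t_i)(1+t_i-t_j)(1+t_i+t_j-t_l)=0 .
\]
The choice $(t_1,t_2,t_3)=(1,1,t)$ and its permutations give $c_{ijl}=-c_{ilj}$. The choice $(1,1+t,t)$ and its permutations then give $c_{ijl}=c_{lji}$. So a cyclic shift of the indices changes the sign. This shift has order three, so all the coefficients vanish.
\end{proof}

\end{document}
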